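\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\diag}{diag}
\parskip=\medskipamount

\begin{document}
\title{A Hopf argument for the absolute period foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive ergodicity of the absolute period foliation of the principal
stratum in every genus $g\geq 2$ from the classical theorems of Masur and
Veech, without induction and without homogeneous dynamics. The argument
extends to all connected strata with at least two zeros.
\end{abstract}

\maketitle

\section{Introduction}

Abelian differentials of genus $g\geq 2$ whose zeros have given orders form a
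\emph{stratum}. If there are at least two zeros, then these can be moved
against each other without changing the integral of the differential over any
closed curve. Such deformations sweep out the leaves of the \emph{absolute
period foliation}. They preserve area, so we normalize the differentials in a
stratum to have area one.

A union of leaves is called \emph{saturated}, and the foliation is
\emph{ergodic} if every saturated Borel set is null or conull for the Lebesgue
measure. For the principal stratum, where all zeros are simple, McMullen
\cite{McM14} proved ergodicity in genus $2$ and $3$ using Jacobians and
homogeneous dynamics. Calsamiglia, Deroin and Francaviglia \cite{CDF15}
obtained it in every genus from a connectedness theorem for fibres of the
period map. Hamenst\"adt \cite{H15} found a shorter proof, and Winsor
\cite{W21} gave one which covers all connected strata with at least two zeros.
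These three proofs are inductions on the genus which start from McMullen's
work. Chaika and Weiss \cite{CW23} showed that even the real Rel flows are
ergodic, on all components of strata with at least two zeros. Their argument
relies on measure rigidity for products of strata \cite{BEFR25}. Further
references can be found in \cite{W26}.

The purpose of this note is a direct proof of the theorem of
\cite{McM14,CDF15,H15} which treats all genera at once.

\begin{theo}\label{main}
For every $g\geq 2$, the principal stratum of area one abelian differentials
of genus $g$ has an ergodic absolute period foliation.
\end{theo}

As in \cite{H15}, we glue two surfaces along a slit and observe that a
saturated set defines a function of the two pieces alone. The new step is to
stretch one piece vertically and to shrink the other, keeping the total area
fixed. In the stratum, this deformation is contracted by the Teichm\"uller
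flow. On pairs of surfaces, it commutes with the flow. Reasoning as in Hopf's
argument or Mautner's lemma, we find that it leaves our function unchanged.
The same holds for horizontal stretches. The two kinds of stretches together
generate the Teichm\"uller flow, and this flow is ergodic.

The complete proof is contained in Section \ref{foliation}. In Section
\ref{other} we change the gluing and recover Winsor's ergodicity theorem for
connected strata.

\section{The absolute period foliation}\label{foliation}

Let $\cQ$ be the principal stratum in genus $g\geq 2$. It is connected, since
the differentials with a multiple zero form a proper complex analytic subset
of the Hodge bundle. For $\omega\in\cQ$ let $X$ be the underlying surface, let
$Z$ be the set of zeros, and write $\omega=dx+i\,dy$. Period coordinates
identify $T_\omega\cQ$ with a real hyperplane in $H^1(X,Z;\C)$, and they
define the Lebesgue measure $\lambda$ on $\cQ$. Smoothness is always
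understood in orbifold charts. The group $GL^+(2,\R)$ acts on abelian
differentials through its action on $\C=\R^2$, and the \emph{Teichm\"uller
flow} is the action of $\Phi^t=\diag(e^t,e^{-t})$.

We use the following theorems of Masur and Veech \cite{M82,V82,V86} (for the
second, see also \cite{KMS86}).
\begin{enumerate}
\item[(A)] The Lebesgue measure on a stratum of area one differentials, with
or without a marked point, is finite and $SL(2,\R)$-invariant. The
Teichm\"uller flow is ergodic on each connected component.
\item[(B)] Almost every differential in a stratum has no vertical saddle
connection, and every finite invariant measure for its vertical flow on $X-Z$
is a multiple of the area.
\end{enumerate}
We measure tangent vectors $\xi\in T_\omega\cQ$ by
\[\Vert\xi\Vert=\sup_\gamma\frac{|\xi(\gamma)|}{|\omega(\gamma)|},\]
where $\gamma$ runs through the saddle connections of $\omega$. This is a norm
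which depends continuously on $\omega$ \cite[\S 2.2.2]{AGY06}.

The first lemma is a weak form of the well-known hyperbolicity of the
Teichm\"uller flow \cite{V86,F02,AG13}. We include a proof.

\begin{lemma}\label{contract}
For almost every $\omega\in\cQ$ and every purely imaginary
$\xi\in T_\omega\cQ$, the norm $\Vert d\Phi^t\xi\Vert$ decreases to zero as
$t\to\infty$.
\end{lemma}
\begin{proof}
Let $\omega$ be as in (B). Represent $\xi$ by $i\beta$, where $\beta$ is a
smooth closed real one-form with compact support in $X-Z$. Since $\xi$ is
tangent to the locus of area one, we have $\int_X dx\wedge\beta=0$. If we
write $\omega(\gamma)=x(\gamma)+iy(\gamma)$, then
\[\Vert d\Phi^t\xi\Vert=
\sup_\gamma\frac{|\beta(\gamma)|}{|e^{2t}x(\gamma)+iy(\gamma)|},\]
and this is nonincreasing in $t$. Suppose that it does not tend to zero. Then
there are $\epsilon>0$ and saddle connections $\gamma_n$, of length $\ell_n$
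and oriented so that $y(\gamma_n)\geq 0$, such that
\begin{equation}\label{large}
\epsilon\ell_n\leq\epsilon\,|e^{2n}x(\gamma_n)+iy(\gamma_n)|
\leq|\beta(\gamma_n)|\leq\Vert\xi\Vert\,\ell_n.
\end{equation}
In particular $x(\gamma_n)/\ell_n\to 0$, so the direction of $\gamma_n$ tends
to the vertical. Pass to a subsequence along which normalized arc length on
$\gamma_n$ converges weakly to a measure $\mu$ on $X$. For every smooth
one-form $\eta$ with compact support in $X-Z$ we then have
\[\frac{1}{\ell_n}\int_{\gamma_n}\eta\to\int\eta(\partial_y)\,d\mu.\]

The choice $\eta=dh$ gives $\int\partial_yh\,d\mu=0$ for all
$h\in C_c^\infty(X-Z)$. Thus on $X-Z$ the measure $\mu$ is locally invariant
under vertical translation. Being finite, it gives no mass to the vertical
separatrices, which have infinite length. So it is invariant under the
vertical flow, and by (B) it equals $c\,dx\,dy$ on $X-Z$ for some $c\geq0$.
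Now the choice $\eta=\beta$ gives
$\beta(\gamma_n)/\ell_n\to c\int_X dx\wedge\beta=0$, contradicting
(\ref{large}).
\end{proof}

Next we recall the slit construction (see \cite{EMZ03}). Consider pairs
$(Y,T)$, where $Y$ is a translation surface of genus $g-1$ whose zeros (if
any) are simple, $T$ is a flat torus, and each carries a marked regular point.
Let $\cB$ be the space of such pairs of total area one. Call $v\in\C^*$
\emph{admissible} for $(Y,T)$ if on both surfaces, the straight segment with
holonomy $v$ issuing from the marked point is an embedded closed arc which
contains no zero. Let $\cE\subset\cB\times\C^*$ be the open set of triples
$(Y,T,v)$ with $v$ admissible.

Cut $Y$ and $T$ along the two segments, and glue the left side of each to the
right side of the other. The result is a surface of genus $g$ with a simple
zero at each end of the slit. This defines an $SL(2,\R)$-equivariant map
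\[\psi:\cE\to\cQ.\]
A basis for the relative homology of the glued surface consists of the slit, a
basis for the homology of $T$, and a basis for the homology of $Y$ relative to
its zeros and its marked point. So $v$ and the period coordinates of $T$ and
$Y$ are period coordinates for $\cQ$, and $\psi$ is a local diffeomorphism.

From now on let $A\subset\cQ$ be a saturated Borel set, with characteristic
function $\chi_A$. The following observation is also the starting point of
\cite{H15}.

\begin{lemma}\label{descend}
There is a Borel function $F:\cB\to\{0,1\}$ such that
\[\chi_A(\psi(Y,T,v))=F(Y,T)\quad\text{for all }(Y,T,v)\in\cE.\]
\end{lemma}
\begin{proof}
The admissible vectors for $(Y,T)$ form a star-shaped open neighborhood of $0$
with $0$ removed, and this set is connected. The absolute periods of
$\psi(Y,T,v)$ are those of $Y$ and $T$. Hence $\psi(Y,T,v)$ stays in one leaf
as $v$ varies, and $F$ is well defined. It is Borel because locally in $\cB$
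we can use a fixed $v$.
\end{proof}

Let $\cN$ be the space of pairs $(Y,T)$ as above, but with both $Y$ and $T$ of
area one. It is a product of two strata with a marked point. By (A), we may
normalize the product of their Lebesgue measures to a probability measure
$\nu$. For $a\in(0,1)$ define the vertical and the horizontal stretch
$V_a,H_a:\cN\to\cB$ by
\begin{align*}
V_a(Y,T)&=\bigl(\diag(1,a)Y,\ \diag(1,1-a)T\bigr),\\
H_a(Y,T)&=\bigl(\diag(a,1)Y,\ \diag(1-a,1)T\bigr).
\end{align*}
These maps commute with $\Phi^t$, acting on both members of a pair. Moreover,
$(z,a)\mapsto V_az$ is a diffeomorphism $\cN\times(0,1)\to\cB$.

The next lemma is the main step.

\begin{lemma}\label{hopf}
There are bounded Borel functions $F_1,F_2$ on $\cN$ such that
\[F(V_az)=F_1(z)\quad\text{and}\quad F(H_az)=F_2(z)\]
for almost every $(z,a)\in\cN\times(0,1)$.
\end{lemma}
\begin{proof}
Rotation by $\pi/2$ maps saturated sets to saturated sets and conjugates $V_a$
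to $H_a$, so it is enough to consider $V_a$. Fix a compact interval
$I\subset(0,1)$ and put
\[D(z)=\int_{I\times I}|F(V_az)-F(V_bz)|\,da\,db\in[0,1].\]
We have to show that $D=0$ almost everywhere.

Let $K\subset\cN$ be compact. Choose a closed disk $W\subset\C^*$ so close to
$0$ that
\[\omega(z,a,v)=\psi(V_az,v)\]
is defined on $K\times I\times W$. This set is compact and the map is a local
diffeomorphism. Hence the push-forward of the measure $d\nu\,da\,dv$ on
$K\times I\times W$ is at most $C\lambda$ for some $C>0$. For
$u\in L^1(\lambda)$ let
\[J_t(u)=\int_{K\times I\times I\times W}
\bigl|u(\Phi^t\omega(z,a,v))-u(\Phi^t\omega(z,b,v))\bigr|
\,d\nu\,da\,db\,dv.\]
Then $J_t$ is a seminorm, and invariance of $\lambda$ yields
$J_t(u)\leq 2C\Vert u\Vert_{L^1}$ for all $t$.

The real parts of the period coordinates of $\omega(z,a,v)$ do not depend on
$a$, so the tangent vector $\partial_a\omega$ is purely imaginary. If $u$ is
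smooth with compact support, then Lemma \ref{contract} and dominated
convergence give
\[J_t(u)\leq\sup\Vert du\Vert\int_{K\times I\times W}
\Vert d\Phi^t(\partial_a\omega)\Vert\,d\nu\,da\,dv\to 0
\qquad(t\to\infty).\]
Such functions are dense in $L^1(\lambda)$, and therefore $J_t(\chi_A)\to 0$.

On the other hand, equivariance of $\psi$ and Lemma \ref{descend} show that
\[\chi_A(\Phi^t\omega(z,a,v))=F(\Phi^tV_az)=F(V_a\Phi^tz).\]
We conclude that
\begin{equation}\label{limit}
\int_K D\circ\Phi^t\,d\nu=\frac{J_t(\chi_A)}{{\rm area}(W)}\to 0.
\end{equation}
Since $\Phi^t$ preserves $\nu$ and $D\leq 1$, the left-hand side is at least
$\int_{\cN}D\,d\nu-\nu(\cN-K)$. Thus $\int_{\cN}D\,d\nu\leq\nu(\cN-K)$ for
every compact set $K$, and so $D=0$ almost everywhere.
\end{proof}

Comparing the two stretches now yields Theorem \ref{main}.

\begin{proposition}\label{ergodic}
The saturated set $A$ is null or conull.
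\end{proposition}
\begin{proof}
Let $(s,t)\in\R^2$ act on $\cN$ by $(Y,T)\mapsto(\Phi^sY,\Phi^tT)$. This
action preserves $\nu$, and the induced action on $L^1(\nu)$ is continuous.
Let $\Psi_a$ be the action of $(\log a,\log(1-a))$. Since
$\diag(a,1)=\diag(1,a)\diag(a,a^{-1})$, we have $H_a=V_a\circ\Psi_a$. By Lemma
\ref{hopf}, the identity
\[F_1\circ\Psi_a=F_2\]
holds in $L^1(\nu)$ for almost every $a$, and by continuity for every
$a\in(0,1)$.

In particular, $F_1$ is invariant under $\Psi_a\circ\Psi_{1/2}^{-1}$ for all
$a$. Its stabilizer is therefore a closed subgroup of $\R^2$ which contains
the curve $e^s+e^t=2$. This curve is connected, passes through the origin and
is not contained in a line. The identity component of a closed subgroup of
$\R^2$ is a linear subspace, so the stabilizer is all of $\R^2$.

It follows that for each $t$ we have $F_1\circ\Phi^t=F_1$ almost everywhere on
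$\cN$, and hence $F\circ\Phi^t=F$ almost everywhere on $\cB$. Since $\psi$ is
an equivariant local diffeomorphism, Lemma \ref{descend} gives
$\chi_A\circ\Phi^t=\chi_A$ almost everywhere on $\psi(\cE)$. The set
$\psi(\cE)$ is open, nonempty and invariant under the flow, so it is conull by
(A). Applying (A) once more, we find that $\chi_A$ is constant almost
everywhere.
\end{proof}

\section{Connected strata}\label{other}

This section is not needed for Theorem \ref{main}. Its aim is to show that the
same proof gives the following result of Winsor \cite{W21}. The connected
strata are listed in \cite{KZ03}.

\begin{proposition}
Let $\cQ$ be a connected stratum with zeros of orders $m_1,\dots,m_k$, where
$k\geq2$. Then its absolute period foliation is ergodic.
\end{proposition}
\begin{proof}
Lemma \ref{contract} holds in every stratum, so we only have to replace the
map $\psi$. We combine the slit construction with the splitting of a zero
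\cite{EMZ03,KZ03}. In the definition of $\cB$ and $\cN$, let $Y$ be a surface
of genus $g-1$ whose differential vanishes to order $m_1+m_2-2\geq 0$ at the
marked point $p$ and whose other zeros have orders $m_3,\dots,m_k$. The cone
angle at $p$ is $2\pi(m_1+m_2-1)$.

A point of $\cE$ now consists of $(Y,T)\in\cB$ and a straight segment
$\sigma_1$ issuing from $p$, with holonomy $v\in\C^*$. For $1\leq j<m_2$ let
$\sigma_{j+1}$ be the segment from $p$ with holonomy $v$ at counterclockwise
angle $2\pi$ from $\sigma_j$. Let $\sigma_0$ be the segment with holonomy $v$
from the marked point of $T$. We require that these segments are embedded and
that they meet each other and the zeros of $Y$ at most in $p$. To define
$\psi$, cut along the segments and glue the left side of $\sigma_j$ to the
right side of $\sigma_{j+1}$, with indices modulo $m_2+1$.

The $m_2+1$ endpoints merge to a zero of order $m_2$. At $p$, the $m_2-1$
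sectors between $\sigma_1,\dots,\sigma_{m_2}$ close up to regular points. The
remaining sector has angle $2\pi m_1$, and together with the marked point of
$T$ it forms a zero of order $m_1$. Thus $\psi$ is an $SL(2,\R)$-equivariant
map into $\cQ$. The surgery takes place in a disk in $Y$ and a disk in $T$. So
as before, the absolute periods are those of $Y$ and $T$, and $v$ together
with the period coordinates of $Y$ and $T$ gives period coordinates for $\cQ$.

The fibres of $\cE\to\cB$ are connected, because $\sigma_1$ can be shortened
and then turned freely about $p$. Hence Lemma \ref{descend} holds. In the
proof of Lemma \ref{hopf}, the segment $\sigma_1$ can be chosen continuously
on $K\times I\times W$ if $K$ is a small closed ball in an orbifold chart of
$\cN$. This shows that the integral in (\ref{limit}) tends to zero for such
$K$, and by a finite covering for every compact $K$. The remainder of that
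proof and the proof of Proposition \ref{ergodic} are unchanged.
\end{proof}

\end{document}
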